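\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The integration operator on $H^\infty$ of a plane domain]{Cauchy transforms, interior distance, and the integration operator on $H^\infty$ of an arbitrary plane domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every plane domain, whatever its connectivity, integration along nearly shortest paths is bounded on $H^\infty$ exactly when the interior diameter is finite. The proof rests on a new inequality that bounds interior distances by the mass of a measure with prescribed Cauchy transform.
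\end{abstract}
\maketitle

\section{Introduction and statements of results}

Let $O$ be a domain in the complex plane, of arbitrary connectivity. For $a,b\in O$ write $d_O(a,b)$ for the infimum of the lengths $\ell(\gamma)$ of the paths $\gamma$ joining $a$ to $b$ in $O$. The interior diameter $\diam_I O$ is the supremum of these distances. Fix $p\in O$ and $A>1$, choose for each $z\in O$ a path $\gamma_z$ in $O$ from $p$ to $z$ with $\ell(\gamma_z)\le A\,d_O(p,z)$, and put
$$
J_pf\,(z)=\int_{\gamma_z}f(\zeta)\,d\zeta,\qquad f\in H^\infty(O).
$$
If $O$ is simply connected, the paths play no role and $J_pf$ is the primitive of $f$. In general $J_pf(z)$ is one of the values of the multivalued primitive. Some rule for selecting it is needed, since a path may circle a hole any number of times.

For simply connected $O$, a Riemann map $g$ turns $J_p$ into the Volterra operator $T_gf(w)=\int_0^wfg'$ on the unit disk. Anderson, Jovovic and Smith \cite{AJS} began the study of $T_g$ on $H^\infty$, and a dual description of the bounded operators is given in \cite{CPPR}. Smith, Stolyarov and Volberg \cite{SSV} proved that in a simply connected domain $J_p$ is bounded if and only if $\diam_IO<\infty$; see also the recent paper of MacMahon \cite{Mac}. The argument of \cite{SSV} approximates the Bloch function $\log g'$ along a radius and exponentiates the approximation.

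None of this survives in a general domain. There is no Riemann map, and harmonic conjugates have periods. The complement may be totally disconnected, so that even the existence of nonconstant bounded analytic functions is a question about analytic capacity. Relations between the interior metric and removable singularities go back to Ahlfors and Beurling \cite{AB} and are developed in \cite{KKR}, but those results concern negligible complements and do not produce functions with large integrals. Our main result is that the criterion nevertheless holds in all domains.

\begin{theorem}\label{oper}
Let $O$ be any domain in the plane. Then $J_pf$ is bounded for every $f\in H^\infty(O)$ if and only if $\diam_IO<\infty$. Moreover,
$$
\tfrac12c(A)\diam_IO\le\|J_p\|\le A\diam_IO,
$$
where $c(A)>0$ depends only on $A$.
\end{theorem}

Theorem \ref{oper} comes from an estimate for a single path. Its constant does not depend on the domain in any way.

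\begin{theorem}\label{path}
Let $O$ be any domain in the plane, let $A\ge1$, and let $\gamma$ be a path in $O$ from $a$ to $b$ with $\ell(\gamma)\le A\,d_O(a,b)$. Then there is $f\in H^\infty(O)$ with $\|f\|_\infty\le1$ and
$$
\Big|\int_\gamma f(\zeta)\,d\zeta\Big|\ge c(A)\,d_O(a,b).
$$
\end{theorem}

Because of this uniformity, the estimate passes to compact sets, including those with no interior.

\begin{cor}\label{compact}
Let $X\subset\bC$ be compact, and let $\gamma$ be a rectifiable path that is shortest among the paths in $X$ with the same endpoints. Then there is a rational function $f$ with $|f|\le1$ on $X$ and $|\int_\gamma f\,d\zeta|\ge c\,\ell(\gamma)$, where $c>0$ is absolute.
\end{cor}

There is a companion result for periods, in which no length restriction appears. For $O=\bC$ it is, apart from the constant, the classical inequality $\capa E\ge\frac14\diam E$ for the analytic capacity of a continuum.

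\begin{theorem}\label{period}
Let $E$ be a continuum in a domain $O$, and let $\gamma$ be a cycle in $O\setminus E$ with index $1$ on $E$ and index $0$ off $O$. Then there is $f\in H^\infty(O\setminus E)$ with $\|f\|_\infty\le1$ and
$$
\Big|\int_\gamma f(\zeta)\,d\zeta\Big|\ge c\max_{a,b\in E}d_O(a,b),
$$
where $c>0$ is absolute.
\end{theorem}

All these results follow from one inequality for the Cauchy transform
$$
\cC\nu(z)=\frac1{2\pi i}\int\frac{d\nu(\zeta)}{\zeta-z}.
$$
We write $[\gamma]$ for the measure $d\zeta$ on a path $\gamma$, and we call a measure smooth if it has a $C^\infty$ density with respect to area. If $\gamma$ goes from $a$ to $b$ and $\mu$ is smooth and compactly supported, then
\begin{equation}\label{w}
\exp\big(2\pi i\,\cC([\gamma]-\mu)(z)\big)=\frac{z-b}{z-a}\,e^{-2\pi i\,\cC\mu(z)}
\end{equation}
off $\gamma$. We always understand the left side as extended by this formula to $\bC\setminus\{a\}$.

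\begin{theorem}\label{cauchy}
Let $a\ne b$ be points of a domain $O$, let $L=d_O(a,b)$, and let $A\ge1$. Let $\tau$ be either zero or $[\gamma]$, where $\gamma$ is a polygonal path in $O$ from $a$ to $b$ with $\ell(\gamma)\le AL$. Let $\mu$ be a smooth measure with compact support in $O$, and put $u=\cC(\tau-\mu)$ and $w=e^{2\pi iu}$. Suppose that

\textup{1)} $u$ vanishes outside a compact subset of $O$;

\textup{2)} some path $\Gamma$ in $O$ joins $a$ to $b$, and $|w-1|\ge1$ on $\Gamma\setminus\{a\}$.

\noindent Then $\|\mu\|\ge c(A)L$.
\end{theorem}

Nothing is assumed about the length of $\Gamma$. The proof finds a scale at which $\Gamma$ begins to coil, cuts $u$ off along a well-chosen circle of the interior metric, and shows that $w$ is then close to a rational function of bounded degree. Several tools are borrowed. The passage to Cauchy transforms is the standard duality of analytic capacity \cite{Gar}, the cutting is a form of slicing from geometric measure theory, and the use of exponentiation to exploit integer multiplicities goes back to Wermer \cite{Wer}. The one deep result we use is Tolsa's weak type inequality \cite{T1,T2}.

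Two limitations should be stated. The functions given by Theorem \ref{path} may have nonzero periods, and we assert nothing about the subspace of functions with single-valued primitives. Also, our constant $c(A)$ tends to zero as $A\to\infty$, and we do not know whether Theorem \ref{path} holds for all paths with an absolute constant.

Section 2 derives the other results from Theorem \ref{cauchy}, which is proved in Section 3. Section 4 contains examples showing that two natural strengthenings are false.

\medskip

{\it Notation.} We write $C$ for positive absolute constants that may change from line to line, and $c(A)$ for positive constants depending only on $A$. The open disk with center $x$ and radius $r$ is $B(x,r)$. Area measure is $m$, and $\diam$ without a subscript is the Euclidean diameter. A number is dyadic if it is an integer power of $2$.

\section{The proofs of Theorems \ref{oper}, \ref{path} and \ref{period}, assuming Theorem \ref{cauchy}}

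\begin{lemma}\label{dual}
Let $\gamma$ be a rectifiable path or cycle in an open set $U$, and let $\lambda$ be the norm of the functional $f\mapsto\int_\gamma f\,d\zeta$ on $H^\infty(U)$. For every $\eps>0$ there is a smooth measure $\mu$ with compact support in $U$ such that $\|\mu\|\le\lambda+\eps$ and $\cC\mu=\cC[\gamma]$ outside a compact subset of $U$.
\end{lemma}

\begin{proof}
Exhaust $U$ by compact sets $X_n\supset\gamma$, each in the interior of the next. Let $\lambda_n$ be the supremum of $|\int_\gamma f\,d\zeta|$ over the functions analytic near $X_n$ with $|f|\le1$ on $X_n$. By Montel's theorem $\lambda_n\to\lambda$, so we may fix $n$ with $\lambda_n\le\lambda+\eps$. The Hahn--Banach theorem gives a measure $\mu_0$ on $X_n$ that has norm $\lambda_n$ and represents the functional on these functions. In particular $\cC\mu_0=\cC[\gamma]$ off $X_n$. Let $\mu$ be the convolution of $\mu_0$ with a radial mollifier of small support. By the mean value property, $\cC\mu=\cC\mu_0$ outside a small neighborhood of $X_n$.
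\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{path}}]
We may assume $a\ne b$. Replacing $\gamma$ by a fine inscribed polygon changes no integral and does not increase the length. Take $\mu$ from Lemma \ref{dual} with $U=O$, and let $u=\cC([\gamma]-\mu)$. It suffices to verify condition 2) of Theorem \ref{cauchy}.

The map $w/|w|$ is smooth on $\bC\setminus\{a,b\}$. By Sard's theorem it has a regular value with negative real part. The preimage of this value is a one-dimensional submanifold $\Sigma$, relatively closed in $\bC\setminus\{a,b\}$. It lies in a compact subset of $O$, because $w=1$ outside such a set.

By \eqref{w}, near $b$ the function $\arg w$ is $\arg(z-b)$ plus a smooth function. It is therefore strictly monotone on small circles about $b$, and near $b$ the set $\Sigma$ is a single arc ending at $b$. The same is true at $a$. The component of $\Sigma$ that has one end at $a$ must thus have its other end at $b$. Its closure is the required path $\Gamma$.

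Theorem \ref{cauchy} now gives $\lambda+\eps\ge c(A)d_O(a,b)$ for every $\eps>0$, and the supremum $\lambda$ is attained by Montel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{oper}}]
By Theorem \ref{path}, the norm of the functional $f\mapsto J_pf(z)$ lies between $c(A)d_O(p,z)$ and $A\,d_O(p,z)$. The supremum of $d_O(p,z)$ lies between $\frac12\diam_IO$ and $\diam_IO$. If it is infinite, the uniform boundedness principle gives an $f\in H^\infty(O)$ for which $J_pf$ is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{compact}}]
Let $a,b$ be the endpoints of $\gamma$, and let $O_n$ be the component of $\{z:\dist(z,X)<1/n\}$ containing $\gamma$. By the Arzel\`a--Ascoli theorem and the lower semicontinuity of length, $d_{O_n}(a,b)\to\ell(\gamma)$. Apply Theorem \ref{path} with $A=2$ and $n$ large, extend the function by zero to the other components, and use Runge's theorem.
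\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{period}}]
Take $\mu$ from Lemma \ref{dual} with $U=O\setminus E$. Since $\cC[\gamma]$ is the index of $\gamma$, the function $u=-\cC(\mu/2)$ equals $-\frac12$ near $E$ and vanishes outside a compact subset of $O$. Any two points $a,b\in E$ are therefore joined in $O$ by a path on which $e^{2\pi iu}=-1$. Theorem \ref{cauchy}, with $\tau=0$ and $A=1$, gives $\|\mu\|\ge c\,d_O(a,b)$. We conclude as in the proof of Theorem \ref{path}.
\end{proof}

\section{The proof of Theorem \ref{cauchy}}

Fix a compact set $X\subset O$ that contains $\gamma$ and the support of $\mu$, and outside which $u=0$. Let $\sigma$ be the sum of $|\mu|$ and the arc length measure on $\gamma$, counted with multiplicity. If $\tau=0$, all references to $\gamma$ are to be omitted.

Given a center $x\in O$, we write
$$
\delta(z)=d_O(x,z),\qquad D_H=\{z\in O:\delta(z)<H\},\qquad N(H)=\frac1{H^2}\int_{D_H}|u|\,dm .
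$$
The function $\delta$ is locally $1$-Lipschitz in $O$, and $D_H\subset B(x,H)$. The size of a measure at scale $r$ will be measured by
$$
\|\nu\|_r=\frac1r\int\omega_r\,d|\nu|,\qquad\text{where}\quad\omega_r(z)=\min\Big(1,\frac{r^2}{|z-x|^2}\Big).
$$
The key step is the following lemma. It says that $u$ can be cut off along a distant circle of the interior metric at a small cost.

\begin{lemma}\label{cut}
Suppose that $\sigma(D_H)\le200AH$ for all $H>0$. Let $r>0$ and $P\ge8$. Then there are a number $h\in(Pr,2Pr)$ and a measure $\kappa$ on $X\cap\{\delta=h\}$ such that, with $D=D_h$,

\textup{1)} $1_Du=\cC(1_D\tau-1_D\mu+\kappa)$ almost everywhere;

\textup{2)} $\|\kappa\|_r\le CP^{-1/6}\big(A+N(4Pr)\big)$;

\textup{3)} $\gamma$ meets $\{\delta=h\}$ for at most $CA$ values of its parameter.
\end{lemma}

We prove it in Section \ref{proofcut}, after deducing the theorem.

We need two facts about the Cauchy transform of a compactly supported complex measure $\nu$. The first is elementary: for every measurable set $S$,
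\begin{equation}\label{area}
\int_S|\cC\nu|\,dm\le m(S)^{1/2}\|\nu\|,
\end{equation}
because $\int_S|\zeta-z|^{-1}dm(z)\le2\sqrt{\pi m(S)}$.

The second is due to Tolsa. Let $\cC_*\nu(z)$ be the supremum of the moduli of the truncated Cauchy integrals of $\nu$ at $z$. Then every compact subset of $\{\cC_*\nu>\lambda\}$ has analytic capacity at most $C\|\nu\|/\lambda$. This is the weak type inequality of \cite{T1} for the capacity $\gamma_+$, combined with the comparability of $\gamma_+$ and analytic capacity \cite{T2}; see also \cite{T3}. A continuum $E$ has analytic capacity at least $\frac14\diam E$. Hence, if the integral defining $\cC\nu$ converges absolutely at each point of $E$, then
\begin{equation}\label{tolsa}
\inf_E|\cC\nu|\le\frac{C\|\nu\|}{\diam E}.
\end{equation}
We shall use these facts in a local form.

\begin{lemma}\label{osc}
For each compactly supported $\nu$ and each $r>0$ there is a constant $c_\nu$ such that

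\textup{1)} $\int_{B(x,r)}|\cC\nu-c_\nu|\,dm\le Cr^2\|\nu\|_r$;

\textup{2)} $\inf_E|\cC\nu-c_\nu|\le C\|\nu\|_r\,r/\diam E$ for every continuum $E\subset\overline B(x,3r)$ on which the integral defining $\cC\nu$ converges absolutely.
\end{lemma}

\begin{proof}
Let $\nu_0$ be the restriction of $\nu$ to $B(x,6r)$, and put $c_\nu=\cC(\nu-\nu_0)(x)$. Then $\|\nu_0\|\le36r\|\nu\|_r$. For $|z-x|\le3r$ and $|\zeta-x|\ge6r$ we have
$$
\Big|\frac1{\zeta-z}-\frac1{\zeta-x}\Big|\le\frac{6\,\omega_r(\zeta)}r .
$$
Thus $|\cC\nu-c_\nu|\le|\cC\nu_0|+\|\nu\|_r$ on $\overline B(x,3r)$. Now apply \eqref{area} and \eqref{tolsa} to $\nu_0$.
\end{proof}

\subsection{The choice of the center}

We assume that
$$
\|\mu\|\le\theta L
$$
and derive a contradiction. There are two parameters: a large dyadic number $M$, chosen in terms of $A$, and a small number $\theta\le1$, chosen in terms of $M$ and $A$.

First we show that $\Gamma$ is small in the Euclidean sense:
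\begin{equation}\label{small}
\diam\Gamma\le C\|\mu\|\le C\theta L.
\end{equation}
If $\tau\ne0$, the vanishing of $u$ near infinity gives $b-a=\int d\mu$, so $|b-a|\le\|\mu\|$. Let $R_0=\max_\Gamma|z-a|$. The path $\Gamma$ has a subpath of diameter at least $R_0/2$ on which $|z-a|\ge R_0/2$. By \eqref{tolsa} and \eqref{w}, if $\|\mu\|/R_0$ is small, then this subpath contains a point where $|w-1|\le C\|\mu\|/R_0<1$. The same holds for $\tau=0$, with no rational factor. This is impossible, and \eqref{small} follows.

Put $\rho(z)=d_O(a,z)$, and let $r_0$ be the dyadic number with
$$
\frac L{200M}<r_0\le\frac L{100M}.
$$
For dyadic $r\le r_0$ define
$$
t_r=\sup\big\{t>0:\diam\{\rho<t\}\le2r\big\}\in(0,\infty].
$$
We claim that there is a $t\in(L/3,2L/3)$ such that
\begin{equation}\label{max}
\sigma\{|\rho-t|<H\}\le200AH,\qquad|\mu|\{|\rho-t|<H\}\le100\,\theta H\qquad\text{for all }H>0,
\end{equation}
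and
\begin{equation}\label{away}
|t-t_r|>Mr\qquad\text{for all dyadic }r\le r_0.
\end{equation}
Indeed, $\|\sigma\|\le2AL$ and $\|\mu\|\le\theta L$. By the weak type maximal inequality on the line, applied to the images of these measures under $\rho$, each half of \eqref{max} fails on a set of length at most $L/25$. Condition \eqref{away} fails on a set of length at most $4Mr_0\le L/25$.

Fix such a $t$, and let the center $x$ be the first point of $\Gamma$ at which $\rho=t$. Since $\delta\ge|\rho-t|$, we have $\delta(a),\delta(b)\ge L/3$, and
\begin{equation}\label{growth}
\sigma(D_H)\le200AH,\qquad|\mu|(D_H)\le100\,\theta H\qquad\text{for all }H>0.
\end{equation}
In particular, Lemma \ref{cut} applies.

\subsection{The choice of the scale}

Follow $\Gamma$ backwards from $x$ to $a$. On this part of the path $\rho\le t$. For dyadic $r\le r_0$, let $y_r$ be the first point at which $\delta=Mr$; it exists because $Mr<\delta(a)$. Call $r$ \emph{flat} if the piece of $\Gamma$ from $x$ to $y_r$ is not contained in $B(x,r)$.

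All small $r$ are flat, since $\delta(z)=|z-x|$ near $x$. Let $s$ be the largest flat number. By \eqref{small},
\begin{equation}\label{s}
s\le C\theta L.
\end{equation}
By flatness, $\Gamma$ has a subpath $\Gamma_0$ with
\begin{equation}\label{G0}
\Gamma_0\subset\overline B(x,s)\cap\{\delta\le Ms\},\qquad\diam\Gamma_0\ge s .
\end{equation}
At larger scales we find paths that are close to $x$ in the plane but far from $x$ in the interior metric.

\begin{lemma}\label{far}
For every dyadic $r$ with $s<r\le r_0$ there is a path $E_r\subset\overline B(x,3r)$ that does not meet $D_{Mr/3}$ and has $\diam E_r\ge r$.
\end{lemma}

\begin{proof}
By \eqref{away} there are two cases.

If $t_r>t+Mr$, then the set $\{\rho<t+Mr\}$ has diameter at most $2r$. It contains $D_{Mr}$, so $D_{Mr}\subset\overline B(x,2r)$, and we take for $E_r$ the circle $|z-x|=3r$.

If $t_r<t-Mr$, then $G=\{\rho<t-Mr\}$ has diameter greater than $2r$. This set is path connected and contains $a$, and $\delta>Mr$ on it. Since $r$ is not flat, $y=y_r$ lies in $B(x,r)$. As $\rho(y)\le t$, we can join $y$ to $a$ in $O$ by a path of length less than $t+Mr/3$. For $z$ on this path,
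$$
2\delta(z)\ge\big(Mr-d_O(y,z)\big)+\big(t-d_O(z,a)\big)>\tfrac23Mr .
$$
Continue the path inside $G$ to a point whose Euclidean distance from $y$ exceeds $r$. Let $E_r$ be its initial part, up to the first point at distance $r$ from $y$.
\end{proof}

\subsection{A bound for the means of $u$}

We now show that
\begin{equation}\label{mean}
N(8Ms)\le CA
\end{equation}
if $M$ exceeds an absolute constant and $\theta$ is small in terms of $M$. It is essential that the bound does not depend on $M$.

Let $P_0\ge8$ be an absolute dyadic constant, to be fixed shortly, and assume $M\ge8P_0$. For dyadic $r\in(s,r_0]$ apply Lemma \ref{cut} with $P=P_0$, and put $\nu=1_D\tau-1_D\mu+\kappa$. By \eqref{growth},
$$
\|\nu\|_r\le CAP_0+CP_0^{-1/6}\big(A+N(4P_0r)\big).
$$
Both $\nu$ and $1_Du$ vanish outside the compact set $X\cap\{\delta\le h\}$. Since $h<Mr/4$, the path $E_r$ misses this set. Hence $\cC\nu=0$ on $E_r$, and part 2) of Lemma \ref{osc} gives $|c_\nu|\le C\|\nu\|_r$. Since $D_r\subset D\cap B(x,r)$, part 1) then gives $N(r)\le C\|\nu\|_r$. Fixing $P_0$ large enough, we obtain
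\begin{equation}\label{rec}
N(r)\le CA+\tfrac12N(4P_0r),\qquad r\text{ dyadic},\ s<r\le r_0 .
\end{equation}
For $r>r_0$, inequality \eqref{area} gives $N(r)\le C\|\sigma\|/r\le CAM$.

Let $k=\log_2M$. By \eqref{s} we have $(4P_0)^k\,8Ms\le r_0$ once $\theta$ is small in terms of $M$. Iterate \eqref{rec}, starting from $r=8Ms$, until the argument exceeds $r_0$. This takes at least $k$ steps, so $N(8Ms)\le CA+2^{-k}CAM\le CA$. This is \eqref{mean}.

\subsection{The comparison with a rational function}

Apply Lemma \ref{cut} once more, now with
$$
r=16s,\qquad P=M/8 .
$$
Then $s<r\le r_0$ and $2Ms<h<4Ms$. By \eqref{G0} we have $\Gamma_0\subset D$. By Lemma \ref{far} the path $E_r$ misses the compact set $Y=X\cap\{\delta\le h\}$. Also $\delta(a),\delta(b)>h$.

By part 3) of Lemma \ref{cut}, the measure $1_D\tau$ is a sum of at most $n$ measures $[\gamma_j]$. Here $n\ge1$ is an integer depending only on $A$, and the $\gamma_j$ are subpaths of $\gamma$ with endpoints on $\{\delta=h\}$. Therefore $\exp(2\pi i\,\cC(1_D\tau))$ agrees off $\gamma$ with a rational function $R$ of degree at most $n$, whose zeros and poles lie in $X\cap\{\delta=h\}$.

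Put $\nu=\kappa-1_D\mu$. By part 2) of Lemma \ref{cut}, \eqref{mean} and \eqref{growth},
\begin{equation}\label{eta}
\|\nu\|_r\le\eta:=CAM^{-1/6}+C\theta M .
\end{equation}
Exponentiating part 1) of Lemma \ref{cut}, we get
$$
\exp(2\pi i\,1_Du)=R\,\exp(2\pi i\,\cC\nu)
$$
almost everywhere. On $D$ and on $\bC\setminus Y$ both sides are continuous and the integral defining $\cC\nu$ converges absolutely, so the identity holds at every point of these sets. With $c_\nu$ from Lemma \ref{osc}, define
$$
S=e^{2\pi ic_\nu}R-1,\qquad\xi=-2\pi i(\cC\nu-c_\nu).
$$
Then $S$ is rational of degree at most $n$, and
\begin{equation}\label{two}
S=e^\xi-1\ \text{ on }E_r,\qquad S=we^\xi-1\ \text{ on }\Gamma_0 .
\end{equation}

Let $Z$ be the set of finite zeros and poles of $S$, with $Z=\emptyset$ if $S\equiv0$. Counted with multiplicity, it has at most $2n$ points. Put $\beta=1/(200n)$.

Each of the paths $E_r$ and $\Gamma_0$ has diameter at least $r/16$. The disks of radius $2\beta r$ about the points of $Z$ have total diameter at most $r/25$, so they cover neither path. Hence each path contains a point at distance at least $2\beta r$ from $Z$. It then contains a subpath of diameter at least $\beta r$ that stays at distance at least $\beta r$ from $Z$.

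Apply part 2) of Lemma \ref{osc} to these two subpaths. We obtain points $z_1\in E_r$ and $z_2\in\Gamma_0$ with
$$
\dist(z_j,Z)\ge\beta r,\qquad|\xi(z_j)|\le Cn\eta,\qquad j=1,2 .
$$
If $n\eta$ is small, \eqref{two} and the inequality $|w(z_2)-1|\ge1$ give
$$
|S(z_1)|\le Cn\eta,\qquad|S(z_2)|\ge|e^{\xi(z_2)}|-|e^{\xi(z_2)}-1|\ge\tfrac12 .
$$
In particular $S\not\equiv0$. On the other hand $|z_1-z_2|\le6r$, so for each $q\in Z$ the ratio of $|z_1-q|$ and $|z_2-q|$ lies between $\beta/7$ and $7/\beta$. Factoring $S$, we find that
$$
\tfrac12\le|S(z_2)|\le(7/\beta)^{2n}|S(z_1)|\le C(1400n)^{2n}\,n\eta .
$$
Since $n$ depends only on $A$, formula \eqref{eta} allows us to choose first $M$ and then $\theta$ so that this inequality is false. Thus $\|\mu\|>\theta L$ for a number $\theta>0$ that depends only on $A$. This proves Theorem \ref{cauchy}, given Lemma \ref{cut}.

\subsection{The proof of Lemma \ref{cut}}\label{proofcut}

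Put
$$
H=Pr,\qquad K=P^{1/6},\qquad Q=A+N(4H).
$$
We have $\bar\partial\,\cC\nu=\frac i2\nu$ in the sense of distributions. Let $\phi$ be real and locally Lipschitz on $O$. Since $\phi u$ has compact support in $O$, the product rule and Liouville's theorem give
\begin{equation}\label{local}
\phi u=\cC\big(\phi(\tau-\mu)-2iu\,\bar\partial\phi\;m\big)\quad\text{almost everywhere}.
\end{equation}
As $|2\bar\partial\phi|=|\nabla\phi|$, it follows from \eqref{area} that for every measurable set $S$,
\begin{equation}\label{sob}
\int_S|\phi u|\,dm\le m(S)^{1/2}\Big(\int|\phi|\,d\sigma+\int|u|\,|\nabla\phi|\,dm\Big).
\end{equation}
We use \eqref{sob} twice: first on the whole of $D_{2H}$, and then on a thin layer.

\smallskip
{\it Step 1.} Take $\phi=\min(1,(4-\delta/H)_+)$. Then \eqref{sob} gives
$$
\int_{D_{2H}\cap B(x,R)}|u|\,dm\le CQHR\qquad\text{for all }R>0 .
$$
Using this with $R=2Kr$, and summing it over the annuli $2^jKr\le|z-x|<2^{j+1}Kr$, $j\ge0$, we get
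$$
\int_{D_{2H}\cap B(x,2Kr)}|u|\,dm\le CQHKr,\qquad
\int_{D_{2H}\setminus B(x,Kr)}\omega_r|u|\,dm\le\frac{CQHr}K .
$$
In addition, $\sigma(D_{2H})\le400AH$ and $m(B(x,2Kr))=4\pi K^2r^2$.

The interval $(H,2H)$ contains at least $P/6$ disjoint open intervals of length $3r$. By Chebyshev's inequality one of them, $I$, carries at most a fraction $C/P$ of each of the four quantities above. Thus the layer $W=\{\delta\in I\}$ satisfies
\begin{align}
\int_{W\cap B(x,2Kr)}|u|\,dm&\le CQKr^2,&
\int_{W\setminus B(x,Kr)}\omega_r|u|\,dm&\le\frac{CQr^2}K,\label{W1}\\
\sigma(W)&\le CAr,&
m\big(W\cap B(x,2Kr)\big)&\le\frac{Cr^2}{K^4}.\label{W2}
\end{align}

\smallskip
{\it Step 2.} Let $I'$ be the open middle third of $I$, and let $W'=\{\delta\in I'\}$. Take $\phi(z)=\phi_1(\delta(z))\phi_2(|z-x|)$. Here $\phi_1$ and $\phi_2$ are $(1/r)$-Lipschitz with values in $[0,1]$; the function $\phi_1$ equals $1$ on $I'$ and $0$ off $I$; and $\phi_2$ equals $1$ on $[0,Kr]$ and $0$ on $[2Kr,\infty)$.

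Then $|\nabla\phi|\le2/r$, and both $\phi$ and $\nabla\phi$ vanish almost everywhere outside $S=W\cap B(x,2Kr)$. By \eqref{sob}, \eqref{W1} and \eqref{W2},
$$
\int_{W'\cap B(x,Kr)}|u|\,dm\le\frac{Cr}{K^2}\,(Ar+QKr)\le\frac{CQr^2}K .
$$
Together with the second estimate in \eqref{W1}, this gives
\begin{equation}\label{thin}
\int_{W'}\omega_r|u|\,dm\le\frac{CQr^2}K .
\end{equation}

\smallskip
{\it Step 3.} The function $F(h)=\int_{D_h}\omega_r|u|\,dm$ is nondecreasing, and $\int_{I'}F'(h)\,dh\le CQr^2/K$ by \eqref{thin}.

Parametrize $\gamma$ by arc length, and let $n(h)$ be the number of parameter values at which $\delta\circ\gamma=h$. Since $\delta\circ\gamma$ is $1$-Lipschitz, Banach's indicatrix formula gives $\int_{I'}n(h)\,dh\le\sigma(W)\le CAr$. As $I'$ has length $r$, there is an $h\in I'$ at which $F$ is differentiable and
$$
F'(h)\le\frac{CQr}K,\qquad n(h)\le CA .
$$
The second inequality is assertion 3).

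Finally, apply \eqref{local} to $\phi_\eps=\min(1,(h-\delta)_+/\eps)$. As $\eps\to0$, these functions converge boundedly to $1_D$ at every point of $O$. The measures $\kappa_\eps=-2iu\,\bar\partial\phi_\eps\;m$ are carried by $X\cap\{h-\eps\le\delta\le h\}$, and
$$
\int\omega_r\,d|\kappa_\eps|\le\frac{F(h)-F(h-\eps)}\eps .
$$
The weight $\omega_r$ is continuous and bounded below on $X$. Hence, along a sequence $\eps\to0$, the measures $\kappa_\eps$ converge weakly to a measure $\kappa$ on $X\cap\{\delta=h\}$, and
$$
\|\kappa\|_r\le\frac{F'(h)}r\le\frac{CQ}K .
$$
This is assertion 2). Passing to the limit in \eqref{local} in the sense of distributions gives assertion 1). The lemma, and with it Theorem \ref{cauchy}, is proved.

\section{Examples}

The first example shows that in Theorem \ref{path} the interior distance cannot be replaced by the least length in the homotopy class of $\gamma$. It also shows that the set $E$ in Theorem \ref{period} must be connected.

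\begin{ex}
Let $E=\overline B(0,\eps)\cup\overline B(1,\eps)$, and let $\gamma$ be a closed path in $\bC\setminus E$ that winds once around both disks. Every path homotopic to $\gamma$ in $\bC\setminus E$ has length at least $2$, and $\diam E>1$. Yet Cauchy's theorem gives $|\int_\gamma f\,d\zeta|\le4\pi\eps\|f\|_\infty$ for every $f\in H^\infty(\bC\setminus E)$.
\end{ex}

The proof of Lemma \ref{cut} uses that the layers $\{\delta\in I\}$ share the area of a single disk, which fails on a surface with infinitely many sheets. The next example shows that Theorem \ref{oper} fails there as well. It modifies the example of Nazarov, Ivanisvili, Logunov and Stolyarov in \cite[Section 4]{SSV}.

\begin{ex}
There is an analytic function $g$ on $\bD$ such that $T_g$ is bounded on $H^\infty(\bD)$, although $\bD$ has infinite diameter in the metric $|g'(z)|\,|dz|$.
\end{ex}

\begin{proof}
Both properties are conformally invariant, so we may work in the strip $\Pi=\{z=x+iy:|y|<1\}$. Define $g$ by
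$$
g'(z)=\sum_{k\ge2}\frac{\cos\big((z-2^k)\log k\big)}{k\log k}\,e^{-(z-2^k)^2}.
$$
In $\Pi$ the $k$th term is at most $Ce^{-(x-2^k)^2}$ in modulus, so $g'$ is bounded.

Let $f\in H^\infty(\Pi)$ with $\|f\|_\infty\le1$. Then $|f'|\le1$ on the real line. Integration by parts shows that the integral of $f$ times the $k$th term over any real interval is at most $C/(k\log^2k)$ in modulus. These bounds are summable, and the integrals of $fg'$ over vertical segments are bounded. Hence $T_g$ is bounded.

On the other hand, $|\cos(p+iq)|\ge|\cos p|$ for real $p,q$. So for $|x-2^k|\le1$ and $|y|<1$,
$$
|g'(x+iy)|\ge\frac{|\cos((x-2^k)\log k)|}{e\,k\log k}-Ce^{-k}.
$$
Every path in $\Pi$ from $0$ to $2^n+1$ crosses each of the rectangles $|x-2^k|\le1$, $2\le k\le n$. Its length in the metric $|g'|\,|dz|$ is therefore at least $C^{-1}\sum_{k=2}^n1/(k\log k)-C$, which tends to infinity with $n$.
\end{proof}

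\end{document}
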